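\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\BIS}{\textup{\#BIS}}
\newcommand{\TV}[2]{\|#1-#2\|_{\mathrm{TV}}}

\title{A Phase Transition for Identity Testing in General Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In identity testing we are given a graphical model and samples from a second, unknown model, and must decide whether the two Gibbs distributions are equal or far apart. The problem is easy when sampling is easy and when structure learning is easy. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda (2020) asked whether it can be easy when both are hard. They gave a negative answer for restricted Boltzmann machines and for the zero-field Potts model, and suggested that hardness should extend to other spin systems.

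We show that identity testing has a phase transition of its own. Every nondegenerate soft-constraint spin system, with any number of spins, has a critical value $h_c\in[0,\infty]$ for the amount $h$ by which the external field may vary from vertex to vertex. For $h<h_c$ there is a polynomial-time tester on all graphs. For $h>h_c$ testing is \BIS-hard on graphs of degree $\omega(\log n)$, and it is NP-hard for antiferromagnetic systems and for all symmetric systems with at least three spins.

The easy phase contains systems for which sampling is NP-hard and structure learning needs exponentially many samples, so the answer to the question is yes. The zero-field Potts model turns out to be critical: an arbitrarily weak uniform field favoring one color makes testing polynomial at every temperature, while arbitrarily weak nonuniform fields make it NP-hard. For two-spin systems we compute the phase diagram explicitly.
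\end{abstract}

\section{Introduction}

Four computational tasks recur in the study of undirected graphical models: sampling, approximate counting, structure learning and testing. This paper concerns the last of these, in its most basic form. In \emph{identity testing} we are handed a visible model $M$ and independent samples from a hidden model $M^*$, and we must decide whether $M$ describes the data. Our aim is to determine for which kinds of interaction this can be done efficiently.

A \emph{spin system} is a triple $(\Psi,f,I)$. Here $\Psi$ is a symmetric real matrix indexed by the spins $[q]=\{1,\dots,q\}$ with $q\ge2$, the vector $f\in\R^q$ is a base field, and $I\subseteq[-\beta,\beta]$ is a set of allowed rational edge weights containing a nonzero element. A \emph{model} consists of a simple graph $(V,E)$, weights $w_e\in I$ and fields $f_v\in\R^q$. Its Gibbs distribution on $[q]^V$ is
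\[
\mu(\sigma)\propto\exp\Big(\sum_{uv\in E}w_{uv}\Psi(\sigma_u,\sigma_v)+\sum_{v\in V}f_v(\sigma_v)\Big).
\]
The identity matrix $\Psi$ gives the Potts model, and for $q=2$ the Ising model. These are ferromagnetic when $I\subseteq[0,\beta]$. Restricted Boltzmann machines (RBMs) are Ising models on bipartite graphs.

There are two known routes to an efficient tester. Daskalakis, Dikkala and Kamath~\cite{DDK} showed that a sampler for the visible model suffices, which covers the ferromagnetic Ising model with consistent fields~\cite{JS}. Alternatively, one can learn the hidden model. This takes polynomial time when the maximum degree $d$ satisfies $\beta d=O(\log n)$~\cite{KM}, but in general needs a number of samples exponential in $\beta d$~\cite{SW}.

Lower bounds have been proved one model at a time, for $\beta d=\omega(\log n)$. Bez\'akov\'a et al.~\cite{BBCSV} showed that testing the antiferromagnetic Ising model is NP-hard. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV} showed NP-hardness for mixed RBMs. They also showed \BIS-hardness for ferromagnetic RBMs with inconsistent fields and for the zero-field ferromagnetic Potts model. (\BIS{} is the problem of counting independent sets in a bipartite graph~\cite{DGGJ}.) They asked whether testing can ever be efficient when sampling and structure learning are both hard. In every case they studied it cannot, and they expected their method to apply to other spin systems.

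We locate the boundary between easy and hard for general spin systems. It is neither the boundary for sampling nor the one for structure learning.

\subsection{Our results}

Fix a spin system. Let $\M(n,d,h)$ be the family of its models on $n$ vertices with maximum degree at most $d$, in which every $f_v-f$ is rational and $\|f_v-f\|_\infty\le h$. The case $h=0$ is that of a uniform field. The spin system and $h$ are constants. We assume that the entries of $\Psi$ and $f$ are polynomial-time computable, and we ignore exponentially small rounding errors.

\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textbf{Identity testing with gap $\eps$.} The input is a model $M\in\M(n,d,h)$ with Gibbs distribution $\mu$, together with independent samples from the Gibbs distribution $\mu^*$ of an unknown $M^*\in\M(n,d,h)$. With probability at least $3/4$, accept if $\mu=\mu^*$ and reject if $\TV{\mu}{\mu^*}\ge\eps$.}}
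\end{center}

We call the problem \emph{\BIS-hard} if, for every fixed $\eps\in(0,1)$, a polynomial-time tester would yield a fully polynomial randomized approximation scheme (FPRAS) for \BIS. We call it \emph{NP-hard} if such a tester would imply $\mathrm{RP}=\mathrm{NP}$.

A spin system is \emph{nondegenerate} if for all spins $a\ne b$:
\begin{enumerate}[(N1)]
\item the function $\Psi(a,\cdot)-\Psi(b,\cdot)$ is not constant;
\item $\Psi(a,b)\ne\Psi(b,b)$.
\end{enumerate}
This excludes only finitely many proper subspaces of matrices. The Ising and Potts models are nondegenerate.

Say that a spin $a$ is \emph{$h$-attainable} if it is the unique most likely spin at some vertex of some model, where that vertex has zero field and all other fields are within $h$ of $f$. The \emph{critical field} of the spin system is
\[
h_c=\inf\{h>0:\text{at least two spins are $h$-attainable}\}\in[0,\infty].
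\]

\begin{thm}\label{thm:main}
For every nondegenerate spin system and every $h\ge0$:
\begin{enumerate}[(i)]
\item If $h<h_c$, then identity testing for $\M(n,n,h)$ can be solved in time $\poly(n,1/\eps)$.
\item If $h>h_c$ and $d=\omega(\log n)$, then identity testing for $\M(n,d,h)$ is \BIS-hard.
\end{enumerate}
\end{thm}

The degree condition is tight, since for $d=O(\log n)$ testing is polynomial for every $h$ (\cite{KM}, or Lemma~\ref{lem:tester} below). The reference to \BIS{} is also unavoidable: an FPRAS for \BIS{} gives a sampler, and hence a tester, for the ferromagnetic Ising model with arbitrary fields~\cite{GJ,DDK}. Liu and Yin~\cite{LY} recently approximated \BIS{} in time $\exp(\widetilde O(n^{1/3}))$, so it matters when the conclusion can be strengthened to NP-hardness. We show that it can for two broad classes.

\begin{thm}\label{thm:np}
In Theorem~\ref{thm:main}(ii), identity testing is NP-hard in each of the following cases.
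\begin{enumerate}[(i)]
\item For all $a\neq b$, some $w\in I$ satisfies $w\,(\Psi(a,a)+\Psi(b,b)-2\Psi(a,b))<0$.
\item $q\ge3$ and the permutations of $[q]$ that preserve $\Psi$ and $f$ act transitively. In this case $h_c=0$.
\end{enumerate}
\end{thm}

The critical field can be computed for the classical models.

\begin{thm}\label{thm:potts}
For the ferromagnetic Potts model with $f(1)\ge f(2)\ge\dots\ge f(q)$ we have $h_c=(f(1)-f(2))/2$.
\end{thm}

So the zero-field model proved hard in~\cite{BCSV} lies exactly at the transition. Any uniform field favoring one color, however weak, makes testing polynomial on all graphs for every fixed $\beta$. If instead $f=0$ and $q\ge3$, then any $h>0$ makes testing NP-hard.

For two spins we obtain the phase diagram in the standard setting of a uniform interaction and a uniform field.

\begin{thm}\label{thm:two}
Let $I=\{1\}$, $h=0$ and $d=\omega(\log n)$. Let $(e^{\Psi(s,t)})_{s,t}=\left(\begin{smallmatrix}x&1\\1&y\end{smallmatrix}\right)$ and $f=(\log\lambda,0)$, where $0<x\le y$ and none of $x,y,xy$ equals $1$.
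\begin{enumerate}[(i)]
\item If $x<1<y$, then testing is polynomial for every $\lambda$. In fact $h_c=\infty$.
\item If $1<x<y$, then testing is polynomial for $\lambda<\frac{y-1}{x-1}$ and \BIS-hard for $\lambda>\frac{y-1}{x-1}$.
\item If $y<1$, and $x\ne y$ or $\lambda\ne1$, then testing is NP-hard.
\end{enumerate}
\end{thm}

The Ising cases left out were known: $x=y>1$ is polynomial~\cite{DDK}, and $x=y<1$ with $\lambda=1$ is NP-hard~\cite{BBCSV}. Part (i) answers the question of~\cite{BCSV}.

\begin{cor}\label{cor:sep}
There is a nonempty open set of two-spin systems $(x,y,\lambda)$ for which approximate counting and sampling are NP-hard, structure learning requires $e^{\Omega(n)}$ samples, and identity testing takes polynomial time.
\end{cor}

Our classification has limits. It does not decide the critical point $h=h_c$, where both behaviors occur, as the zero-field Ising and Potts ferromagnets show. It does not cover degenerate systems or hard constraints. It also keeps $\beta$ fixed, whereas~\cite{BBCSV,BCSV} allow $\beta$ to grow with $n$ on graphs of small degree.

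\subsection{Our techniques}

Samples let a tester check the conditional distribution of each vertex given the others. What such checks can miss is a second phase of the visible model that never appears in the data. For this to happen, some vertices must be frozen in the observed phase, so that the forces acting on them cannot be measured, and yet take another value in the unobserved phase. Our results show that attainability decides whether this is possible.

The main step below $h_c$ is a freezing lemma (Lemma~\ref{lem:freeze}). The hypothesis $h<h_c$ is qualitative: it says only that no graph makes any spin more likely than a certain spin $\star$. The conclusion is that in every model, each vertex differs from $\star$ with probability exponentially small in its weighted degree. To prove this we visit the neighbors of the vertex in turn. At each neighbor, one of two local changes lowers the log-odds of $\star$ at the vertex by a definite amount. These log-odds can never become negative, so they must have been large at the start. The argument needs no monotonicity or correlation decay, and so it applies where sampling is intractable.

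The tester then checks that the high-degree vertices have spin $\star$, and that the remaining vertices satisfy the pseudo-likelihood equations of Besag~\cite{Besag}. It never samples from the visible model and does not recover the hidden graph.

Above $h_c$ we follow the outline of~\cite{BCSV}: the visible model weighs an easily sampled phase against a hard one, and the samples come from the easy phase. As in~\cite{BBCSV,BCSV}, expanders keep the degree small. The construction in~\cite{BCSV} rests on a separate analysis of each model. We replace that analysis by a convexity argument, which extracts a Boolean variable from any two attainable spins. To cancel unwanted fields we use Dirichlet approximation, as Galanis, Goldberg and Jerrum~\cite{GGJ} did for $H$-colorings.

Section~\ref{sec:gadgets} sets up gadgets. Sections~\ref{sec:easy} and~\ref{sec:hard} treat the two phases, and Section~\ref{sec:examples} treats the specific models.

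\section{Gadgets and their profiles}\label{sec:gadgets}

From now on the spin system is nondegenerate, and $w_0$ is a fixed nonzero element of $I$.

\begin{defn}
An \emph{$h$-gadget} is a model with a distinguished root that carries no field, and whose other fields are as in $\M(\cdot,\cdot,h)$. Its \emph{profile} is the vector $g\in\R^q$ for which $e^{g(s)}$ is the total weight of the configurations with spin $s$ at the root. We write $\cone_h$ for the set of nonnegative linear combinations of profiles of $h$-gadgets.
\end{defn}

A spin is thus $h$-attainable exactly when it is the unique maximizer of a profile. To \emph{attach} a gadget to a vertex is to identify the root of a fresh copy with that vertex. After summing out the copy, the effect is to add $g$ to the field of the vertex. In particular, a sum of profiles is a profile.

\begin{lemma}\label{lem:cone}
\begin{enumerate}[(i)]
\item If $U\subseteq\R^q$ is open, closed under positive scaling, and meets $\cone_h$, then $U$ contains the profile of an $h$-gadget.
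\item If $h>0$, then $\cone_h$ has nonempty interior.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write a point of $U\cap\cone_h$ as a nonnegative combination of profiles, perturb the coefficients to rationals, and clear denominators.

For (ii), it suffices to show that the profiles span $\R^q$. Let $\ell_s(z)=\sum_t e^{w_0\Psi(s,t)}z_t$. By (N1), no two of these linear forms are proportional. A single edge whose non-root end has field $(\log z_t)_t$ has profile $(\log\ell_s(z))_s$. Suppose that $c\in\R^q$ is orthogonal to all these profiles. By continuity, $\sum_s c_s\log\ell_s(z)=0$ on an open set. Differentiating in $z_1$ gives
\[
\sum_s \frac{c_s\,e^{w_0\Psi(s,1)}}{\ell_s(z)}=0
\]
as an identity of rational functions. The terms have their poles on distinct hyperplanes, so $c=0$.
\end{proof}

\section{Testing below the critical field}\label{sec:easy}

In this section we prove Theorem~\ref{thm:main}(i). Fix $h<h'<h_c$, and let $B\ge1$ be a constant bounding $\|f\|_\infty+h'$ and $\beta\max|\Psi(s,t)|$. The \emph{strength} of a vertex $v$ is $S_v=\sum_{e\ni v}|w_e|$.

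\subsection{Step 1: One spin dominates}

By Lemma~\ref{lem:cone}, some $h'$-gadget has a profile $g^\circ$ with distinct coordinates. Let $\star$ be its maximizer. Since $h'<h_c$, this is the only $h'$-attainable spin. A \emph{pinned gadget} is an $h'$-gadget in which some non-root vertices are required to have spin $\star$. Its profile is defined as before.

\begin{lemma}\label{lem:dom}
Every pinned gadget satisfies $g(\star)\ge g(a)$ for all spins $a$.
\end{lemma}

\begin{proof}
Suppose first that no vertex is pinned. For large $k$, the profile $kg+g^\circ$ has a unique maximizer, and that spin also maximizes $g$. It is attainable, so it is $\star$. In general, replace each pin by $k$ attached copies of the gadget with profile $g^\circ$. As $k\to\infty$, the differences $g(\star)-g(a)$ converge to those of the pinned gadget.
\end{proof}

We record two consequences. First, join the root to a single pinned vertex by an edge of weight $w$. Together with (N2), the lemma gives a constant $\kappa>0$ such that
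\begin{equation}\label{eq:kappa}
w\,(\Psi(\star,\star)-\Psi(a,\star))\ge\kappa|w|\qquad\text{for all }w\in I,\ a\ne\star.
\end{equation}
Second, let $u$ be an unpinned non-root vertex of a pinned gadget with root $v$. Pin $v$, remove the field of $u$, and regard $u$ as the root. Applying the lemma and restoring the field gives
\begin{equation}\label{eq:c0}
\Pr[\sigma_u=\star\mid\sigma_v=\star]\ge c_0:=e^{-2B}/q.
\end{equation}

\subsection{Step 2: Strong vertices freeze}

\begin{lemma}\label{lem:freeze}
There is a constant $\delta>0$ such that every vertex $v$ of every model in $\M(n,n,h)$ satisfies
\[
\mu(\sigma_v\ne\star)\le qe^{2B}e^{-\delta S_v}.
\]
\end{lemma}

\begin{proof}
Remove the field of $v$ and regard the model as a gadget rooted at $v$. Fix $a\ne\star$ and put $F=g(\star)-g(a)$. It suffices to prove $F\ge\delta S_v$.

We process the neighbors $u$ of $v$ one at a time. Each step changes only the vertex $u$ and the edge $uv$, produces a pinned gadget, and lowers $F$ by at least $\delta|w_{uv}|$. At the end $F\ge0$ by Lemma~\ref{lem:dom}, which proves the claim.

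To describe a step, let $w=w_{uv}$ and, in the current gadget, let
\[
p=\Pr[\sigma_u=\star\mid\sigma_v=\star],\qquad p'=\Pr[\sigma_u=\star\mid\sigma_v=a].
\]

\emph{Case 1: $\log(p/p')\le\kappa|w|/2$.} Pin $u$ to $\star$, which adds $\log(p/p')$ to $F$. Then delete the edge $uv$, which subtracts $w(\Psi(\star,\star)-\Psi(a,\star))$. By~\eqref{eq:kappa}, the net decrease is at least $\kappa|w|/2$.

\emph{Case 2: $\log(p/p')>\kappa|w|/2$.} By~\eqref{eq:c0} and concavity,
\[
p-p'\ge c_0(1-e^{-\kappa|w|/2})\ge c_1|w|,\qquad c_1:=c_0(1-e^{-\kappa\beta/2})/\beta.
\]
Lower $f_u(\star)$ by a fixed rational $\eta\in(0,h'-h]$. This is allowed because the field of $u$ has not been changed before. Writing $c_2=1-e^{-\eta}$, the change in $F$ is
\[
\log\frac{1-c_2p}{1-c_2p'}\le-c_2(p-p')\le-c_1c_2|w|.
\]
Hence $\delta=\min\{\kappa/2,c_1c_2\}$ works.
\end{proof}

\subsection{Step 3: The tester}

The next lemma does not use the assumption $h<h_c$.

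\begin{lemma}\label{lem:tester}
Let $M\in\M(n,n,h)$ be the visible model and let $\Lambda>0$. Call a vertex \emph{light} if its strength in $M$ is at most $\Lambda$. Let $\Omega$ be the set of configurations in which all other vertices have a given spin $\star$. If $\mu(\Omega)\ge1-\eps/10$, then identity with $M$ can be tested with gap $\eps$ in time $\poly(n,1/\eps,e^\Lambda)$.
\end{lemma}

\begin{proof}
Assume $n\ge2$. Write $\mu_v(\cdot\mid\sigma)$ for the law of the spin of $v$ given the other spins of $\sigma$. Then $\mu_v(s\mid\sigma)\propto e^{\theta_v(s,\sigma)}$, where
\[
\theta_v(s,\sigma)=f_v(s)+\sum_{u:\,uv\in E} w_{uv}\Psi(s,\sigma_u).
\]
Define $\mu^*_v$ and $\theta_v^*$ likewise for $M^*$. For light $v$ we always have
\[
\mu_v(s\mid\sigma)\ge\gamma:=q^{-1}\exp(-2B-2\Lambda\max|\Psi|).
\]
Set $\tau=\eps/(10n^2)$ and $\zeta=\tau^2\gamma^3/(64Bq^4n^3)$.

\medskip\noindent\textbf{Algorithm.} For each light $v$, each $u\ne v$ and all spins $s,t$, let
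\[
Y_{v,s,u,t}(\sigma)=\big(\one[\sigma_v=s]-\mu_v(s\mid\sigma)\big)\one[\sigma_u=t].
\]
From $O(\zeta^{-2}\log n)$ samples, estimate $\mu^*(\Omega)$ and all the means $\E_{\mu^*}Y_{v,s,u,t}$. Accept if the first estimate is at least $1-\eps/10-\zeta$ and all the others are at most $\zeta$ in absolute value.

By Hoeffding's inequality, with probability at least $3/4$ all estimates are within $\zeta$ of their true values. Assume this. If $\mu^*=\mu$, then every $Y$ has mean zero and we accept. Conversely, suppose that we accept. Then $\mu^*(\Omega)\ge1-\eps/5$ and $|\E_{\mu^*}Y|\le2\zeta$ for every $Y$. We show that $\TV{\mu}{\mu^*}<\eps$.

\medskip\noindent\textbf{The conditional laws usually agree.} We can write
\[
\theta_v^*(s,\sigma)-\theta_v(s,\sigma)=\sum_{u\ne v}\sum_t\alpha_{v,s,u,t}\one[\sigma_u=t],\qquad|\alpha_{v,s,u,t}|\le4B,
\]
absorbing the fields into the terms of one vertex $u$. The symmetrized Kullback--Leibler divergence between the two conditional laws at $v$ is
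\[
D_v(\sigma)=\sum_s\big(\mu_v^*(s\mid\sigma)-\mu_v(s\mid\sigma)\big)\big(\theta_v^*(s,\sigma)-\theta_v(s,\sigma)\big).
\]
Hence, for light $v$,
\[
\E_{\mu^*}D_v=\sum_{s,u,t}\alpha_{v,s,u,t}\,\E_{\mu^*}Y_{v,s,u,t}\le8Bq^2n\zeta.
\]
Call $\sigma$ \emph{good} if $D_v(\sigma)\le(\tau\gamma)^2$ for every light $v$. By Markov's inequality, the configurations that are not good have $\mu^*$-mass at most $\rho:=\gamma/(8q^2n)$. For good $\sigma$ and light $v$, Pinsker's inequality puts the two conditional laws within total variation distance $\tau\gamma/2$. Therefore
\begin{equation}\label{eq:good}
\Big|\log\frac{\mu_v^*(s\mid\sigma)}{\mu_v(s\mid\sigma)}\Big|\le\tau\quad\text{and}\quad\mu_v^*(s\mid\sigma)\ge\gamma/2\qquad\text{for all }s.
\end{equation}

\medskip\noindent\textbf{They agree on a whole neighborhood.} Let $\sigma^{u\to s}$ be $\sigma$ with the spin of $u$ set to $s$. If $\sigma$ is good and $u$ is light, then $\mu^*(\sigma^{u\to s})\ge\frac\gamma2\mu^*(\sigma)$. The map $\sigma\mapsto\sigma^{u\to s}$ is $q$-to-one. So the good $\sigma$ for which $\sigma^{u\to s}$ is not good have mass at most $2q\rho/\gamma$. Since
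\[
\rho+nq\cdot 2q\rho/\gamma<1/2<\mu^*(\Omega),
\]
there is a good $\sigma\in\Omega$ such that $\sigma^{u\to s}$ is good for every light $u$ and every $s$.

\medskip\noindent\textbf{They agree globally.} Let $\phi=\log(\mu^*/\mu)$. By~\eqref{eq:good}, changing one light spin of a good configuration changes $\phi$ by at most $2\tau$. So at $\sigma$, in the light coordinates, the first differences of $\phi$ are at most $2\tau$ and its mixed second differences are at most $4\tau$. As $\phi$ is a sum of functions of at most two spins, its expansion in these differences is exact. Thus for all $\sigma'\in\Omega$,
\[
|\phi(\sigma')-\phi(\sigma)|\le2\tau n+4\tau\tbinom n2=2\tau n^2.
\]
The conditional distributions $\mu(\cdot\mid\Omega)$ and $\mu^*(\cdot\mid\Omega)$ are therefore within total variation distance $4\tau n^2$. We conclude that $\TV{\mu}{\mu^*}\le\eps/10+\eps/5+4\tau n^2<\eps$.
\end{proof}

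\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\Lambda=\delta^{-1}\log(10qe^{2B}n/\eps)$. Lemma~\ref{lem:freeze} and a union bound give $\mu(\Omega)\ge1-\eps/10$. Since $e^\Lambda=\poly(n,1/\eps)$, Lemma~\ref{lem:tester} completes the proof.
\end{proof}

\section{Hardness of testing above the critical field}\label{sec:hard}

In this section we prove Theorems~\ref{thm:main}(ii) and~\ref{thm:np}. Both follow from a generic reduction that uses two kinds of building block.

\begin{defn}
A \emph{bit} at level $h$ is a pair of spins $a\ne b$ together with $h$-gadgets $G^+$ and $G^-$ whose profiles satisfy $g^+(a)>g^+(b)$ and $g^-(b)>g^-(a)$, and in each of which every other spin has a smaller value than both $a$ and $b$.

A \emph{connector} is defined like an $h$-gadget, but has two ordered terminals without fields in place of the root. Encode $a$ as $1$ and $b$ as $0$. When the terminals have values $x,x'\in\{0,1\}$, the logarithm of the total weight of the connector has the form
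\[
\mathrm{const}+t_1x+t_2x'+Jxx'.
\]
The connector is \emph{attractive} if $J>0$ and \emph{repulsive} if $J<0$.
\end{defn}

\begin{thm}\label{thm:generic}
Let $h\ge0$ and $d=\omega(\log n)$. If there is a bit at level $h$, then identity testing for $\M(n,d,h)$ is \BIS-hard. If the bit has a repulsive connector, then it is NP-hard.
\end{thm}

\subsection{Step 1: Finding a bit and its connectors}

\begin{lemma}\label{lem:bit}
If $h>h_c$, then there is a bit at level $h$.
\end{lemma}

\begin{proof}
Let $U_s$ be the open set of vectors whose unique largest coordinate is $s$. The cone $\cone_h$ meets two of these sets. By Lemma~\ref{lem:cone}(ii) and convexity, so does its interior. Choose interior points $z_1,z_2$ in two different sets $U_s$. The vectors with three equal coordinates form a finite union of subspaces of codimension two. After a small perturbation, the segment $[z_1,z_2]$ avoids this union.

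The sets $U_s$ are disjoint and open, so some point $z$ of the segment lies in none of them. Then $z$ has exactly two largest coordinates, say $a$ and $b$, and it is interior to $\cone_h$. Slightly raising coordinate $a$, or coordinate $b$, gives points of $\cone_h$ that satisfy the inequalities required of $g^+$ and $g^-$. Now apply Lemma~\ref{lem:cone}(i).
\end{proof}

Every bit has an attractive connector with $t_1=t_2$, which we call the \emph{basic connector}. It is a path of two edges of weight $w_0$ whose middle vertex has field $f$. Its weight matrix is the Gram matrix of the vectors $(e^{w_0\Psi(s,t)+f(t)/2})_t$, and these are pairwise non-proportional by (N1). So $J>0$ by the Cauchy--Schwarz inequality.

The next proof uses a graph on pairs of spins, a device from the classification of conservative constraint satisfaction problems~\cite{KZ,CDG}.

\begin{lemma}\label{lem:sym}
Under the hypothesis of Theorem~\ref{thm:np}(ii), for every $h>0$ there is a bit at level $h$ with a repulsive connector.
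\end{lemma}

\begin{proof}
The interior of $\cone_h$ is nonempty, convex and invariant under the symmetries. Averaging one of its points over the symmetry group shows that it contains a constant vector. By Lemma~\ref{lem:cone}(i), every pair of spins is then a bit.

For ordered pairs $p=(a,b)$ and $r=(s,t)$ of distinct spins, let
\[
m(p,r)=w_0\big(\Psi(a,s)+\Psi(b,t)-\Psi(a,t)-\Psi(b,s)\big).
\]
Join $p$ and $r$ if $m(p,r)>0$. Write $\bar p$ for the reverse of $p$, so that $m(\bar p,r)=-m(p,r)$. We claim that some $p$ is connected to $\bar p$.

Suppose not. Given two nonconstant functions on $[q]$, there are two spins that both functions separate. By (N1), for any $p,p'$ there is therefore an $r$ with $m(p,r)\ne0$ and $m(p',r)\ne0$. So $p$ is connected to $p'$ or to its reverse. The graph thus has exactly two components, a tournament $O$ on $[q]$ and its reverse, and $m\ge0$ on $O\times O$.

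If $O$ contained a directed triangle $p_1,p_2,p_3$, then $\sum_im(p_i,r)=0$ for every $r$. This fails when $r$ is a neighbor of $p_1$. So $O$ is a linear order, and every symmetry preserves or reverses it. The orbit of its least element has size at most two, contradicting transitivity. This proves the claim.

Take a walk $p_0=(a,b),p_1,\dots,p_k=(b,a)$, and form a path of $k$ edges of weight $w_0$ whose interior vertices have field $f$. To the $j$th interior vertex attach $\ell$ copies of the gadget $G^-$ of the pair $p_j$. Also attach the number of copies of its $G^+$ that best balances the two spins of $p_j$. As $\ell\to\infty$ along a subsequence, the normalized weights at this vertex converge to a vector whose support is exactly the two spins of $p_j$.

Consider the weight matrix of the path, with rows indexed by $p_0$ and columns by $p_k$. Up to scaling, it converges to a product of $2\times2$ matrices with positive determinants. So its determinant is positive for some finite $\ell$. Since $p_k=\bar p_0$, this says that $J<0$.
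\end{proof}

\subsection{Step 2: Testing instance construction}

Fix a bit $(a,b)$, encoded as $(1,0)$. Let $\xi_\pm=g^\pm(a)-g^\pm(b)$, so that $\xi_+>0>\xi_-$. Let $(t_0,t_0,J_0)$ be the coefficients of the basic connector. Fix also a second connector, called \emph{external}, with coefficients $(t_1,t_2,J)$ and $J\neq0$. We use the following fact~\cite{Alon}: there are constants $\Delta$ and $\alpha>0$ such that, for every large even $m$, one can construct in polynomial time a $\Delta$-regular graph on $m$ vertices in which every set $S$ with $|S|\le m/2$ has at least $\alpha|S|$ boundary edges.

Suppose that a tester runs in time $L=n^c$. We will simulate a system of $N$ Boolean variables, for large $N$.

\medskip\noindent\textbf{Parameters.} Put $n=N^{26}$ and $K=(c+3)\log n$. For $i=1,2,3$ let $k_i=\lceil C_iK\rceil$, where each constant $C_i$ is sufficiently large in terms of the gadgets and the preceding constants. Let
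\[
\theta=\Delta k_1(t_0+J_0/2)+k_2\xi_-+f(a)-f(b).
\]
Since $\xi_-<0$, we may assume $\theta\le-K$. Put $R=\lceil N^3/|J|\rceil$ and $P=RN^2$. By Dirichlet's simultaneous approximation theorem, there is a positive integer $Q\le P^4$ such that
\begin{equation}\label{eq:dirichlet}
Q\theta/\xi_+,\quad Qt_1/\xi_+,\quad Qt_2/\xi_+,\quad QJ/\xi_+\quad\text{are all within $2/P$ of integers.}
\end{equation}
The theorem gives $1/P$, so we can find such a $Q$ by exhaustive search at finite precision. Finally, set $m=2QRN=O(N^{24})$ and $W=QR|J|\ge N^3$.

The input to the construction is an oriented simple graph $D$ on $[N]$, real numbers $y_i$ with $|y_i|\le2NW$, and a reference point $x^0\in\{0,1\}^N$. The function to be simulated is
\[
H_y(x)=QRJ\sum_{i\to j}x_ix_j+\sum_iy_ix_i,\qquad x\in\{0,1\}^N.
\]
Let $\pi_y\propto e^{H_y}$, and let $d_i^+$ and $d_i^-$ be the out-degree and in-degree of $i$.

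\medskip\noindent\textbf{Visible model.} The model $M$ is built as follows.
\begin{enumerate}
\item For each $i\in[N]$ take a \emph{cloud} of $m$ vertices. Replace each edge of an expander on the cloud by $k_1$ basic connectors.
\item For each arc $i\to j$ put $QR$ external connectors from cloud $i$ to cloud $j$. Use each cloud vertex at most once in this step.
\item Attach $k_2$ copies of $G^-$ to every cloud vertex. Distribute $\ell_i$ copies of $G^+$ as evenly as possible over cloud $i$, where $\ell_i$ is the integer nearest to
\begin{equation}\label{eq:ell}
\big(y_i-m\theta-QR(t_1d_i^++t_2d_i^-)\big)/\xi_+ .
\end{equation}
\item For each vertex $v$ of cloud $i$ create a separate \emph{anchor} $v'$. Attach to it $2k_3$ copies of $G^+$ if $x_i^0=1$, and $2k_3$ copies of $G^-$ if $x_i^0=0$.
\end{enumerate}
The cloud vertices and anchors form the \emph{core}, and they have field $f$. Since $\theta\le-K$ and the other terms of~\eqref{eq:ell} are $O(m)$, we have $0\le\ell_i=O(Km)$. So the maximum degree is $O(\log n)$ and there are $O(N^{25}K)$ vertices. Pad with isolated vertices to reach $n$. For large $N$ we get $M\in\M(n,d,h)$.

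\medskip\noindent\textbf{Hidden model.} To obtain $M^*$, move $k_3$ of the gadgets at each anchor $v'$ to its cloud vertex $v$. Then $M^*\in\M(n,d,h)$, on the same vertex set.

\medskip
For $x\in\{0,1\}^N$, let $\sigma^x$ be the core configuration in which cloud $i$ has the constant value $x_i$ and its anchors have value $x_i^0$. Let $\mathcal E$ be the event that the core is in configuration $\sigma^{x^0}$.

\begin{lemma}\label{lem:instance}
\begin{enumerate}[(i)]
\item The distributions $\mu(\cdot\mid\mathcal E)$ and $\mu^*(\cdot\mid\mathcal E)$ are equal and can be sampled in polynomial time. Moreover $\mu^*(\mathcal E)=1-o(1/L)$.
\item There is a vector $\tilde y$ such that $\mu(\mathcal E)=(1-o(1/L))\,\pi_{\tilde y}(x^0)$. It satisfies $|\tilde y_i-y_i|\le\xi_+$ for all $i$, and $|\tilde y_i-y_i|\le8\xi_+/N$ whenever $y_i=-QRJd_i^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal E$ every anchor has the same spin as its cloud vertex, so moving gadgets does not change the conditional law. Given the core, the rest of the graph splits into independent pieces of constant size, which are easy to sample. In $M^*$ each core vertex carries $k_3$ gadgets that strictly favor its value in $\sigma^{x^0}$. All other terms at that vertex contribute $O(k_1+k_2)$ to its log-odds. For large $C_3$, it therefore deviates with probability at most $qe^{-K}$, whatever the other core spins are. A union bound proves (i).

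For (ii), let $A(\sigma)$ be the log-weight in $M$ of a core configuration $\sigma$, after summing out all other vertices. We move $\sigma$ to some $\sigma^x$ in two stages, gaining at least $K$ for each change of a spin.

First, set every anchor to its prescribed value, and change to $b$ every cloud spin outside $\{a,b\}$. A change at an anchor gains $\Omega(k_3)$. A change at a cloud vertex gains $\Omega(k_2)$ from the copies of $G^-$ and loses nothing from those of $G^+$. It loses $O(k_1)$ from the connectors and the field. For large $C_2$ and $C_3$, each net gain is at least $K$.

Now all cloud spins lie in $\{0,1\}$. Up to a constant, a basic connector between $u$ and $v$ contributes
\[
(t_0+J_0/2)(\sigma_u+\sigma_v)-(J_0/2)\one[\sigma_u\ne\sigma_v].
\]
Consequently, again up to a constant,
\begin{equation}\label{eq:energy}
A(\sigma)=\sum_v\varphi_v\sigma_v-\frac{k_1J_0}2\,\mathrm{cut}(\sigma)+\sum_{(u,v)\text{ external}}(t_1\sigma_u+t_2\sigma_v+J\sigma_u\sigma_v).
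\end{equation}
Here $\mathrm{cut}(\sigma)$ counts the expander edges with unequal ends, and $\varphi_v$ is $\theta$ plus $\xi_+$ times the number of copies of $G^+$ at the cloud vertex $v$. By~\eqref{eq:ell} and the even distribution, $|\varphi_v|$ is bounded by a constant independent of $K$ and the $C_i$.

In the second stage, flip the minority set $S$ of each cloud. By expansion this gains at least $(k_1J_0\alpha/2-O(1))|S|$, which is at least $K|S|$ for large $C_1$.

Thus for each $\sigma$ there is an $x$ with $A(\sigma)\le A(\sigma^x)-K\,\mathrm{dist}(\sigma,\sigma^x)$, where dist is the Hamming distance. Summing over $\sigma$ gives
\[
\sum_xe^{A(\sigma^x)}\le\sum_\sigma e^{A(\sigma)}\le(1+qe^{-K})^n\sum_xe^{A(\sigma^x)},
\]
and $(1+qe^{-K})^n=1+o(1/L)$. By~\eqref{eq:energy}, $A(\sigma^x)=\mathrm{const}+H_{\tilde y}(x)$, where
\[
\tilde y_i=m\theta+\ell_i\xi_++QR(t_1d_i^++t_2d_i^-).
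\]
This gives the formula for $\mu(\mathcal E)$, and $|\tilde y_i-y_i|\le\xi_+$ by the choice of $\ell_i$. If $y_i=-QRJd_i^+$, then~\eqref{eq:ell} is an integer combination of the four numbers in~\eqref{eq:dirichlet}, with coefficients of total absolute value at most $4RN$. It is then within $8RN/P=8/N$ of an integer.
\end{proof}

\subsection{Step 3: The reductions}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix the gap $\eps<1$. Run the tester on $M$ with $L$ samples from $\nu=\mu(\cdot\mid\mathcal E)$. We have $\TV{\nu}{\mu}=1-\mu(\mathcal E)$ and $\TV{\nu}{\mu^*}=o(1/L)$. Lemma~\ref{lem:instance} gives the following for large $N$.
\begin{enumerate}[(a)]
\item If $\pi_{\tilde y}(x^0)\ge1-1/(100L)$, then the whole sample is within total variation distance $1/50$ of a sample from $\mu$. So the tester accepts with probability at least $2/3$.
\item If $\pi_{\tilde y}(x^0)\le(1-\eps)/2$, then $\TV{\mu}{\mu^*}\ge\mu^*(\mathcal E)-\mu(\mathcal E)\ge\eps$. The whole sample is within $o(1)$ of a sample from $\mu^*$. So the tester rejects with probability at least $2/3$.
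\end{enumerate}
Repetition makes the error probability exponentially small in both cases.

\medskip\noindent\textbf{Reduction from \BIS.} Let $G$ be a bipartite graph on $N-1$ vertices with $Z$ independent sets. Use the basic connector as the external one. To form $D$, orient the edges of $G$ from left to right and add a vertex $s$ with an arc to every vertex of $G$. Given a guess $\hat Z\in[1,4^N]$, choose $y$ so that
\[
H_y(x)=-W\sum_{i\to j}x_i(1-x_j)+x_s\log\hat Z,
\]
and let $x^0$ be the all-ones vector.

Consider the $x$ with $x_i\le x_j$ on every arc. The only one with $x_s=1$ is $x^0$, and it has weight $\hat Z$. Those with $x_s=0$ have weight $1$ and correspond to the independent sets of $G$: take the left vertices with value $1$ and the right vertices with value $0$. All remaining $x$ have total weight at most $8^Ne^{-W}\le1$.

For $i\ne s$ we have $y_i=-QRJd_i^+$, so $\|\tilde y-y\|_1\le9\xi_+$. Therefore
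\[
\frac{\pi_{\tilde y}(x^0)}{1-\pi_{\tilde y}(x^0)}=\Theta(\hat Z/Z).
\]
With $r=nL$, case (a) holds when $\hat Z\ge rZ$ and case (b) holds when $\hat Z\le Z/r$. Try every power of two up to $4^N$. With high probability, the least accepted value is within a factor $2r=\poly(N)$ of $Z$.

As in~\cite[Section 6]{BCSV}, apply this to the disjoint union of $k$ copies of $G$ and take the $k$th root. The error factor becomes $\exp(O(\log(kN))/k)$, which gives an FPRAS.

\medskip\noindent\textbf{Reduction from independent set.} Let $G$ be any graph on $N-1$ vertices and let $1\le k<N$. Use the repulsive connector as the external one. To form $D$, add a vertex $s$ adjacent to all of $G$ and orient the edges arbitrarily. With $z=W/(2N)\ge N^2/2$, take
\[
H_y(x)=-W\sum_{i\to j}x_ix_j+z\sum_{i\ne s}x_i+z\,(k-\tfrac12)\,x_s,
\]
and let $x^0$ be the indicator vector of $\{s\}$.

If both ends of an arc have value $1$, then resetting one of them raises $H_y$ by at least $W-zN\ge z$. So if $G$ has no independent set of size $k$, then $H_y(x^0)$ exceeds every other value of $H_y$ by at least $z/2$. If $G$ has one, then some value exceeds $H_y(x^0)$ by $z/2$. There are $2^N$ points $x$, and $\|\tilde y-y\|_1=O(N)$. Hence (a) holds in the first case and (b) in the second. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$, and so $\mathrm{RP}=\mathrm{NP}$.
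\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:np}]
Theorem~\ref{thm:main}(ii) follows from Lemma~\ref{lem:bit} and Theorem~\ref{thm:generic}. In Theorem~\ref{thm:np}(i), a single edge of a suitable weight is a repulsive connector for the bit. Theorem~\ref{thm:np}(ii) follows from Lemma~\ref{lem:sym}, which also shows that two spins are $h$-attainable for every $h>0$.
\end{proof}

\section{Testing Potts models and two-spin systems}\label{sec:examples}

Suppose that $\Psi$ is diagonal. Then each edge factor equals $1+(e^{w\Psi(s,s)}-1)\one[s=t]$. Expanding the product over the edges of a gadget gives the random-cluster formula
\begin{equation}\label{eq:fk}
e^{g(s)}=\sum_{F\subseteq E}c_F\prod_{e\in E_F}\big(e^{w_e\Psi(s,s)}-1\big)\prod_{u\in V_F}e^{f_u(s)}.
\end{equation}
Here $E_F$ and $V_F$ are the edges and the non-root vertices of the component of the root in $(V,F)$, so $|E_F|\ge|V_F|$. The factor $c_F$ comes from the other components. It does not depend on $s$, and it is nonnegative when all $w_e\Psi(t,t)\ge0$. The comparison of terms below is standard; for two spins the resulting bound on marginals appears in work of Guo and Lu~\cite{GL}.

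\begin{proof}[Proof of Theorem~\ref{thm:potts}]
If $2h\le f(1)-f(2)$, then $f_u(1)\ge f_u(s)$ for every allowed field. By~\eqref{eq:fk} we get $g(1)\ge g(s)$, so no spin other than $1$ is attainable.

A single edge to a vertex $u$ has $e^{g(s)}=\sum_te^{f_u(t)}+(e^{w_0}-1)e^{f_u(s)}$, so $g$ and $f_u$ have the same maximizers. If $2h>f(1)-f(2)$, then each of the spins $1$ and $2$ is the unique maximizer of an allowed field. Both are therefore attainable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\lambda_u=e^{f_u(1)-f_u(2)}$. When $q=2$, any two attainable spins form a bit, also at level $h=0$.

(i) We have $\Psi(2,t)>\Psi(1,t)$ for both $t$. Hence $g(2)\ge g(1)$ for every gadget with any fields, and $h_c=\infty$.

(ii) Put $\lambda_*=(y-1)/(x-1)>1$. The ratio between the terms of~\eqref{eq:fk} for $s=1$ and $s=2$ is $\lambda_*^{-|E_F|}\prod_{u\in V_F}\lambda_u$. This is at most $1$ if all $\lambda_u\le\lambda_*$. So $\lambda<\lambda_*$ implies $h_c\ge\frac12\log(\lambda_*/\lambda)>0$, and Theorem~\ref{thm:main}(i) applies.

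If $\lambda>\lambda_*$, then a single edge attains spin $1$, because $x\lambda+1>\lambda+y$. A large clique attains spin $2$. Indeed, let $\rho=\max\{x/y,1/y\}<1$. In a clique of size $m$, a configuration with $j$ spins equal to $1$ has weight at most $(\lambda\rho^{(m-1)/2})^j$ relative to the all-$2$ configuration. The sum of these weights over all configurations with $j\ge1$ tends to $0$. So there is a bit at level $0$, and Theorem~\ref{thm:generic} applies.

(iii) We first show that some spin is $0$-attainable. A single edge has $g(1)\ne g(2)$ unless $\lambda(x-1)=y-1$. If this equality holds, then $x\ne y$, since $x=y$ would force $\lambda=1$. In that case take a triangle. The terms of~\eqref{eq:fk} in which the component of the root is a tree agree for the two spins. The remaining term is $(x-1)(y-1)^2$ for spin $1$ and $(y-1)^3$ for spin $2$, and these differ.

Let $s$ be an attainable spin. Join the root to a vertex that carries many copies of a gadget attaining $s$. Up to an additive constant, the profile tends to $\Psi(\cdot,s)$. Since $x,y<1$, its unique maximizer is the other spin. So there is a bit at level $0$. A single edge is a repulsive connector because $xy<1$, and Theorem~\ref{thm:generic} applies.
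\end{proof}

The last proof uses the fact that antiferromagnetic two-spin systems can be in the nonuniqueness regime at small degrees although not at large ones; see~\cite{LLY}.

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Consider $(x,y,\lambda)=(e^{-5},e,e^9)$. On a $3$-regular graph, share the field of each vertex equally among its three edges. Each monochromatic edge then has weight $e$ and each bichromatic edge has weight $e^3$. This is the zero-field antiferromagnetic Ising model with edge activity $e^{-2}<1/3$. It lies strictly inside the nonuniqueness region of the $3$-regular tree, and so do all nearby parameters.

Sly and Sun~\cite{SS} proved that an antiferromagnetic two-spin system in this region has no FPRAS on $3$-regular graphs unless $\mathrm{RP}=\mathrm{NP}$. An approximate sampler for all graphs would give an FPRAS by adding the edges one at a time, so sampling is NP-hard as well.

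Nearby parameters also satisfy $x<1<y$ and $xy<1$, so testing is polynomial by Theorem~\ref{thm:two}(i). Finally, apply Lemma~\ref{lem:freeze} to the complete graph on $n$ vertices and to the same graph with one edge removed. Both Gibbs distributions give the all-$2$ configuration probability $1-e^{-\Omega(n)}$. Distinguishing these two graphs therefore takes $e^{\Omega(n)}$ samples.
\end{proof}

\end{document}
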